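\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Add{\mathrm{Add}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\rest{\mathord{\upharpoonright}}
\newcommand\Bu{\Box^{\uparrow}}
\newcommand\Bd{\Box^{\downarrow}}
\newcommand\Du{\Diamond^{\uparrow}}
\newcommand\Dd{\Diamond^{\downarrow}}
\newcommand\Man{\mathord{\bigcirc}}
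\newcommand\SF{\mathsf{S4.2}}
\newcommand\SFt{\mathsf{S4.2_t}}
\newcommand\Geo{\mathsf{Geo}}
\newcommand\Bed{\mathsf{Bed}}
\newcommand\up{\operatorname{up}}
\newcommand\down{\operatorname{down}}
\renewcommand\phi{\varphi}

\title{The Modal Logic of Forcing, Grounds, and Inner Mantles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the modal logic of the generic multiverse, the bimodal logic of forcing extensions and grounds introduced by Hamkins and L\"owe. Its $\ZFC$-provable principles are exactly the theorems of $\SFt$, the tense logic of preorders directed both upward and downward. We also axiomatize the logic obtained by adding an operator for truth in the mantle. A reverse iteration in the style of Reitz and Williams yields a single model in which no further principle is valid. Finally, we show that all generic multiverses with a bedrock have the same logic, which adds to $\SFt$ McKinsey's axiom for grounds.
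\end{abstract}

\maketitle

\section{Introduction and history}

An inner model of $\ZFC$ is a \emph{ground} if the universe is a set-generic extension of it, and the \emph{mantle} is the class of sets which belong to every ground. By work of Laver \cite{Lav07} and Woodin, refined in \cite{Rei07,FHR15}, one can quantify over grounds in the language of set theory. So for each sentence $\sigma$ there are sentences
\begin{itemize}
\item $\Bu\sigma$, asserting that $\sigma$ holds in every set-generic extension;
\item $\Bd\sigma$, asserting that $\sigma$ holds in every ground; and
\item $\Man\sigma$, asserting that $\sigma$ holds in the mantle.
\end{itemize}
Write $\Du$ for $\neg\Bu\neg$ and $\Dd$ for $\neg\Bd\neg$. A propositional formula built with these operators is \emph{valid} in a model of $\ZFC$ if the model satisfies every sentence obtained by substituting parameter-free sentences for its variables. It is \emph{provably valid} if $\ZFC$ proves all these sentences.

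Hamkins and L\"owe \cite{HL08} proved that the provably valid formulae using only $\Bu$ are the theorems of the modal logic $\SF$. In \cite{HL13} they introduced the \emph{modal logic of the generic multiverse}, in which $\Bu$ and $\Bd$ occur together. They studied its two one-directional fragments and left the combined logic undetermined. Our first main theorem determines it, and does so with the mantle operator included. The logics named are defined below.

\begin{maintheorem}\label{main:geo}
Suppose $\ZFC$ is consistent. There is a model of $\ZFC$ whose valid formulae are exactly the theorems of $\Geo$, and whose valid $\Man$-free formulae are exactly the theorems of $\SFt$. Consequently these are also exactly the provably valid formulae.
\end{maintheorem}

The \emph{generic multiverse} of a countable model is its closure under set-generic extensions and grounds. It \emph{has a bedrock} if the mantle is a ground. This is so for $L$, and by a theorem of Usuba \cite{Usu19} it is so whenever there is an extendible cardinal. In such a multiverse $\Man\sigma$ is equivalent to $\Dd\Bd\sigma$, so we may omit $\Man$. Our second main theorem says that the logic does not depend on which bedrock one starts from.

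\begin{maintheorem}\label{main:bed}
Consider the generic multiverse of a countable model of $\ZFC$ whose mantle is a ground. The $\Man$-free formulae valid in all of its members are exactly the theorems of $\Bed$. Indeed, it has a single member in which no other such formula is valid.
\end{maintheorem}

\begin{definition}
The logic $\SFt$ has as axioms the tautologies, the formulae
\[
\Box(p\to q)\to(\Box p\to\Box q),\qquad \Box p\to p,\qquad \Box p\to\Box\Box p,\qquad \Diamond\Box p\to\Box\Diamond p
\]
for each of $\Box=\Bu$ and $\Box=\Bd$, and the \emph{tense axioms} $p\to\Bu\Dd p$ and $p\to\Bd\Du p$. The logic $\Geo$ adds the axioms
\[
\Man(p\to q)\to(\Man p\to\Man q),\qquad \Man\neg p\leftrightarrow\neg\Man p,\qquad \Man p\to\Bu\Man p.
\]
The logic $\Bed$ adds to $\SFt$ McKinsey's axiom $\Bd\Dd p\to\Dd\Bd p$. The rules in each case are modus ponens, substitution, and necessitation for each of $\Bu$, $\Bd$, $\Man$ that is in the language.
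\end{definition}

Observe that the problem is not solved by treating the two directions separately. With one modality it suffices to control the extensions, or the grounds, of one well-chosen model. With both, a formula can reach every member of the multiverse, however badly it was obtained. From each of them we must be able to move to exactly the right places, upward and downward.

We work with countable models, so that generic filters exist and $\Bu$ and $\Bd$ really quantify over the generic extensions and the grounds of a model. We speak as if the models were transitive. All recursions and inductions on ordinals take place inside them, so this is only a convenience. We use the following results freely.

\begin{fact}[$\ZFC$]\label{fact:geology}\leavevmode
\begin{enumerate}
\item (Usuba \cite{Usu17}, with \cite{FHR15}.) Any two grounds have a common ground. The mantle satisfies $\ZFC$ and is unchanged by set forcing.
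\item (The intermediate model theorem; see \cite{Jec03,FHR15}.) If $U$ is a ground of $V$ and $U'$ is an inner model of $\ZFC$ with $U\subseteq U'\subseteq V$, then $U$ is a ground of $U'$ and $U'$ is a ground of $V$.
\end{enumerate}
\end{fact}

The closest earlier results concern one modality at a time. By \cite{HL13} and Fact~\ref{fact:geology}(1), the provable logic of grounds is $\SF$. Piribauer \cite{Pir17} showed that the logic of forcing of every generic multiverse is $\SF$. He also showed that its logic of grounds is contained in the logic $\mathsf{S4.2Top}$ of Inamdar and L\"owe \cite{IL16}, with equality when there is a bedrock. The two main theorems extend the results on provable validities and on bedrocks to formulae which mix the modalities.

Our construction rests on the idea with which Reitz and Williams \cite{RW19} obtained descending sequences of inner mantles. They split a class of coding points into interleaved cofinal layers and let each stage see only the earlier stages of deeper layers. An iteration of length $\Ord$ then behaves as an iteration along a reversed well-order. We use such layers to give each inner mantle a multiverse of its own. We interleave further classes within each layer, so that no set forcing can use up the available moves in either direction. Only the finite inner mantles are needed, and we compute them directly.

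Several other ingredients are borrowed. Coding by the locations of Cohen sets over $L$ is used by Williams \cite{Wil21}. Such sets serve as control statements in \cite{HL13}, over the bottomless model of Reitz \cite{Rei07}, whose analysis we adapt in Lemma~\ref{lem:deep}. The method of labeling models by the points of a finite frame comes from \cite{HL08,HLL15}. What is new is a labeling that works in both directions at once. It is computed by a finite automaton which reads the pattern of Cohen sets in a model.

In Section~\ref{sec:forcing} we define the forcing and analyze the resulting multiverses. Main Theorem~\ref{main:geo} is proved in Section~\ref{sec:logic} and Main Theorem~\ref{main:bed} in Section~\ref{sec:bedrock}.

\section{The definition of the forcing}\label{sec:forcing}

We want models $N_0\supseteq N_1\supseteq\cdots$, each the mantle of the one before. Throughout the multiverse of $N_i$ it should be possible to add one Cohen set, or to remove one, without disturbing any other. Two standard facts will keep the coding points from interfering. The first is Easton's lemma and the second is the approximation property of small forcing \cite{Ham03}.

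\begin{fact}\label{fact:easton}
In a model $K$ of $\ZFC$, let $\kappa$ be regular, let $\Pbb$ have size $<\kappa$, and let $\Qbb$ be $\mathord<\kappa$-closed. Let $g\subseteq\Pbb$ and $h\subseteq\Qbb$ each be $K$-generic. Then $g\times h$ is $K$-generic, and every sequence of ordinals of length $<\kappa$ in $K[g\times h]$ is in $K[g]$.
\end{fact}

Mutual genericity is automatic here because, for $D\subseteq\Pbb\times\Qbb$ dense and open, closure gives densely many $q$ for which $\{p:(p,q)\in D\}$ is dense in $\Pbb$.

\begin{fact}\label{fact:approx}
Suppose $V=U[h]$, where $h$ is generic for a forcing of size $\rho$ in $U$. If $y\in V$ is a subset of $U$, and $y\cap a\in U$ for every $a\in U$ of size $\le\rho$ in $U$, then $y\in U$.
\end{fact}

Fix a model $K$ of $\ZFC$. It will be $L$ until Section~\ref{sec:bedrock}. In $K$ define
\[
\kappa_\gamma=(2^{\nu_\gamma})^+,\qquad\text{where }\nu_\gamma=\aleph_0+\sum_{\delta<\gamma}2^{\kappa_\delta},
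\]
and let $R=\{\kappa_\gamma:\gamma\in\Ord\}$. For $A\subseteq R$ let $\Cbb(A)$ be the set-support product of the forcings $\Add(\kappa,1)$ for $\kappa\in A$, always as computed in $K$. The spacing ensures that for each $\kappa\in R$ the forcing $\Cbb(R\cap\kappa)$ has size $<\kappa$, while $\Cbb(R\setminus\kappa)$ is $\mathord<\kappa$-closed.

Say that $\kappa\in R$ is \emph{marked} in a model $W\supseteq K$ if $W$ contains a subset of $\kappa$ which is $K$-generic for $\Add(\kappa,1)^K$. Let $X(W)$ be the class of cardinals marked in $W$. Clearly $W\subseteq W'$ implies $X(W)\subseteq X(W')$.

\begin{lemma}\label{lem:marks}\leavevmode
\begin{enumerate}
\item Suppose $\kappa\in R$ is regular in $W\supseteq K$ and $W'$ is an extension of $W$ by a forcing of size $<\kappa$. Then $\kappa\in X(W')$ if and only if $\kappa\in X(W)$.
\item If $A\subseteq R$ is a set in $K$ and $c$ is $K$-generic for $\Cbb(A)$, then every element of $R$ is regular in $K[c]$ and $X(K[c])=A$.
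\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $K$-generic subset of $\kappa$ has all its proper initial segments in $K$. If it lies in $W'$, then it lies in $W$ by Fact~\ref{fact:approx}.

(2) Let $\kappa\in R$. It is regular in the small extension $K[c\rest\kappa]$, and hence in $K[c]$ by Fact~\ref{fact:easton}. If $\kappa\in A$ it is marked. If $\kappa\notin A$, apply Fact~\ref{fact:easton} at the next element of $R$ to see that every subset of $\kappa$ in $K[c]$ is in $K[c\rest\kappa]$. Then $\kappa$ is unmarked by (1).
\end{proof}

Now let $K=L$. For $\beta\in\Ord$ and $i<\omega$ put
\[
\kappa_{\omega\cdot\beta+3i}\in R_i^0,\qquad \kappa_{\omega\cdot\beta+3i+1}\in R_i^+,\qquad \kappa_{\omega\cdot\beta+3i+2}\in R_i^-,
\]
and call $\beta$ the \emph{block} of these cardinals. The $i$-th \emph{layer} is $R_i=R_i^0\cup R_i^+\cup R_i^-$. Write $R_{>i}$ and $R_{\ge i}$ for the unions of the corresponding layers. The cardinals in $R_i^0$ will code the deeper layers. Those in $R_i^+$ are left empty so that they can be filled later, and those in $R_i^-$ are filled so that they can be emptied.

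Use G\"odel pairing to identify ordinals with triples of ordinals. Say that $\kappa\in R_i^0$ \emph{records} the pair $(\mu,\xi)$ if $\mu\in R_{>i}\cap\kappa$, $\xi<\mu$, and the block of $\kappa$ is a triple $(\mu,\xi,\rho)$. Each pair with $\xi<\mu\in R_{>i}$ is recorded by a proper class of members of $R_i^0$.

Let $\vec c=\langle c_\kappa:\kappa\in R\rangle$ be $L$-generic for $\Cbb(R)$, where $c_\kappa\subseteq\kappa$. This is a progressively closed product \cite{Rei07}. So $L[\vec c\,]$ satisfies $\ZFC$ with $\vec c$ as a predicate, and each of its sets lies in some $L[\vec c\rest\alpha]$.

\begin{definition}
Define $S\subseteq R$ by recursion. It contains every $R_i^-$ and is disjoint from every $R_i^+$. A cardinal $\kappa\in R_i^0$ is in $S$ if and only if it records a pair $(\mu,\xi)$ with $\mu\in S$ and $\xi\in c_\mu$.

For a class $B\subseteq R_i$ definable in $L$ from parameters, let
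\begin{align*}
S_i(B)&=(S\cap R_{>i})\cup\bigl(B\cap(S\cup R_i^+)\bigr),\\
G_i(B)&=\{(\kappa,\xi):\kappa\in S_i(B)\text{ and }\xi\in c_\kappa\},\\
N_i(B)&=L[G_i(B)].
\end{align*}
Finally, let $T_i=R_i^0\cup R_i^-$, and put $N_i=N_i(T_i)$ and $N_i^\alpha=N_i(T_i\setminus\alpha)$.
\end{definition}

Note that $N_i(\emptyset)=N_{i+1}$. One may regard $N_0$ as the extension by an iteration which at stage $\kappa\in R_i^0$ either adds a Cohen set or does nothing, the choice being made in the extension by the stages in $R_{>i}\cap\kappa$. This is the restricted memory of \cite{RW19}, presented inside a ground model product. It has two consequences that we use repeatedly.
\begin{itemize}
\item[(a)] The initial segments of $S\cap R_{\ge i}$ are computed from those of $G_i(\emptyset)$, and so belong to $N_{i+1}$.
\item[(b)] We have $N_i(B)\subseteq L[\vec c\rest(R\setminus A)]$ if $A\subseteq R_i$ is a class of $L$ disjoint from $B$, and also if $A=\{\kappa\}$ with $\kappa\notin S_i(B)$. This is because the recursion defining $S\cap R_{\ge i}$ consults $c_\mu$ only for $\mu\in S\cap R_{>i}$.
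\end{itemize}

\begin{lemma}\label{lem:basic}
Let $B'\subseteq B\subseteq R_i$ be classes of $L$.
\begin{enumerate}
\item $N_i(B)$ is a model of $\ZFC$ in which all elements of $R$ are regular, and $X(N_i(B))=S_i(B)$.
\item If $\kappa\in R$, every bounded subset of $\kappa$ in $N_i(B)$ is in $N_i(B\cap\kappa)$.
\item If $B\setminus B'$ is a set, then $N_i(B')$ is a ground of $N_i(B)$. If $B\setminus B'=\{\kappa\}$ with $\kappa\in R_i^+\cup R_i^-$, then $c_\kappa$ is generic over $N_i(B')$ and $N_i(B)=N_i(B')[c_\kappa]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The model is constructed inside $L[\vec c\,]$ from a class of pairs of ordinals, so it satisfies $\ZFC$. It contains $c_\kappa$ for $\kappa\in S_i(B)$. The rest follows from (b) and Lemma~\ref{lem:marks}(2).

(2) Let $x$ be such a set, and put $A=B\setminus\kappa$, $M=N_i(B\cap\kappa)$, and $M'=L[\vec c\rest(R\setminus A)]$. Then $M\subseteq M'$ by (b), and $x\in L[\vec c\rest\kappa]\subseteq M'$ by Fact~\ref{fact:easton}. By (a) there is $\beta$ with $x\in M[g]$, where $g=\vec c\rest(A\cap\beta)$ is generic over $M'$. Take a name $\tau\in M$ for $x$. Some condition $p$ forces $\tau=\check x$ over $M'$. Hence $x=\{\xi:p\Vdash\check\xi\in\tau\}$, which is in $M$.

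(3) By (b), $g=\vec c\rest(B\setminus B')$ is generic over $N_i(B')$. By (a), $N_i(B)$ is generated over $N_i(B')$ by a set of pairs of ordinals in $N_i(B')[g]$. Now apply the intermediate model theorem. The last assertion is immediate, as then $S_i(B)=S_i(B')\cup\{\kappa\}$.
\end{proof}

\begin{lemma}\label{lem:deep}
Every ground of $N_i^\alpha$ contains $N_i^\delta$ for some $\delta\ge\alpha$.
\end{lemma}

\begin{proof}
Suppose $N_i^\alpha=U[h]$, by a forcing of size $\rho$ in $U$. Fix $\delta\in R$ above $\alpha$ and $\rho$. By Lemmata~\ref{lem:marks}(1) and~\ref{lem:basic}(1), a cardinal in $R_i^0\setminus\delta$ is marked in $U$ if and only if it is in $S$. So for $\xi<\mu\in R_{>i}$, we have $(\mu,\xi)\in G_i(\emptyset)$ if and only if the first member of $R_i^0\setminus\delta$ recording $(\mu,\xi)$ is marked in $U$. Thus $G_i(\emptyset)$ is definable in $U$, and $N_{i+1}\subseteq U$.

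It remains to see, for each $\beta>\delta$, that $U$ contains
\[
y=\{(\kappa,\xi):\kappa\in S\cap R_i,\ \delta\le\kappa<\beta,\text{ and }\xi\in c_\kappa\}.
\]
This set is in $N_i^\alpha$, so we may use Fact~\ref{fact:approx}. Let $a\subseteq\beta\times\beta$ have size $\le\rho$ in $U$. By Fact~\ref{fact:easton}, an enumeration of $a$ of length $\le\rho$ lies in $L[\vec c\rest\delta]$. Since $\Cbb(R\cap\delta)$ has size $<\delta$, there is $a'\supseteq a$ in $L$ which has size $<\delta$ there. By the closure of $\Cbb(R\setminus\delta)$, the set
\[
\{(\kappa,\xi)\in a':\kappa\in R\setminus\delta\text{ and }\xi\in c_\kappa\}
\]
is in $L$. We obtain $y\cap a$ by intersecting it with $a$ and with $(S\cap R_i\cap\beta)\times\beta$, and the latter is in $N_{i+1}$ by (a). Hence $y\cap a\in U$, as required.
\end{proof}

Let $\Wcal_i$ be the generic multiverse of $N_i$.

\begin{theorem}\label{thm:layers}
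Every member of $\Wcal_i$ is a set-generic extension of some $N_i^\alpha$, and its mantle is $N_{i+1}$.
\end{theorem}

\begin{proof}
The collection of set-generic extensions of the models $N_i^\alpha$ contains $N_i$ and is closed under set forcing. Suppose $W$ is a set-generic extension of $N_i^\alpha$ and $U$ is a ground of $W$. Then $U$ and $N_i^\alpha$ have a common ground, which contains some $N_i^\delta$ by Lemma~\ref{lem:deep}. As $N_i^\delta$ is a ground of $W$, it is a ground of $U$. So the collection is also closed under grounds, which proves the first assertion.

All members of $\Wcal_i$ have the same mantle, and by Lemmata~\ref{lem:basic}(3) and~\ref{lem:deep} it is $\bigcap_\alpha N_i^\alpha$. This contains $N_{i+1}$. Conversely, let $x$ be a set of ordinals in the intersection, bounded below $\kappa\in R$. Since $x\in N_i^\kappa$, Lemma~\ref{lem:basic}(2) gives $x\in N_i(\emptyset)=N_{i+1}$. Two models of $\ZFC$ with the same sets of ordinals are equal.
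\end{proof}

We can now verify that there is always room to move.

\begin{lemma}\label{lem:moves}
Let $W\in\Wcal_i$. The following hold for all sufficiently large $\kappa\in R$.
\begin{enumerate}
\item $\kappa\in X(W)$ if and only if $\kappa\in S\cap R_{\ge i}$.
\item If $\kappa\in R_i^-$, then $W$ has a ground $W'$ with $X(W')=X(W)\setminus\{\kappa\}$.
\item If $\kappa\in R_i^+$, then $W$ has a set-generic extension $W'$ with $X(W')=X(W)\cup\{\kappa\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=N_i^\alpha[h]$, where $h$ is generic for a partial order $\Pbb$ on a cardinal $\rho$. Let $\kappa\in R$ be above $\alpha$ and $\rho$, and let $B=T_i\setminus\alpha$. Then (1) follows from Lemmata~\ref{lem:marks}(1) and~\ref{lem:basic}(1).

Call a pair of models $D_0\subseteq D_1$ a \emph{step} if $D_1=D_0[c]$ for some $c$ which is $D_0$-generic for $\Add(\kappa,1)^L$, the two models have the same bounded subsets of $\kappa$, all elements of $R$ are regular in $D_1$, and $X(D_0)=X(D_1)\setminus\{\kappa\}$.

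\begin{claim}
Suppose $D_0\subseteq D_1$ is a step, $\Pbb\in D_1$, and $h$ is generic over $D_1$. Then $D_0[h]$ is a ground of $D_1[h]$, and $X(D_0[h])=X(D_1[h])\setminus\{\kappa\}$.
\end{claim}

The order $\Pbb$ is coded by a bounded subset of $\kappa$, so it is in $D_0$, and $D_1[h]=D_0[h][c]$ by the product lemma. For $\mu<\kappa$, a nice $\Pbb$-name for a subset of $\mu$ is also coded by a bounded subset of $\kappa$. So $D_0[h]$ and $D_1[h]$ have the same subsets of $\mu$, and hence the same marks below $\kappa$. From $\kappa$ on, Lemma~\ref{lem:marks}(1) shows that $h$ changes no marks. This proves the claim.

For (2), Lemma~\ref{lem:basic} shows that $N_i(B\setminus\{\kappa\})\subseteq N_i(B)$ is a step, and the claim applies. For (3), the same lemma shows that $N_i(B)\subseteq N_i(B)[c_\kappa]$ is a step. Some condition forces this over $N_i(B)$. Let $c$ be $W$-generic for $\Add(\kappa,1)^L$ and extend that condition. Then $N_i(B)\subseteq N_i(B)[c]$ is a step and $h$ is generic over $N_i(B)[c]$. By the claim, $W'=W[c]$ is as desired.
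\end{proof}

\section{The logic of the generic multiverse}\label{sec:logic}

In this section we prove Main Theorem~\ref{main:geo}. One direction is a matter of collecting known facts.

\begin{proposition}\label{prop:sound}
Every theorem of $\Geo$ is provably valid.
\end{proposition}

\begin{proof}
The axioms for $\Bu$ are verified in \cite{HL08}. Those for $\Bd$ hold because the universe is a ground of itself, a ground of a ground is a ground, and any two grounds have a common ground. The first tense axiom holds because the universe is a ground of each of its extensions. The second holds because a sentence true in $U[h]$ is forced over $U$ by some condition. The axioms for $\Man$ hold because the mantle is a single model, unchanged by set forcing. Necessitation preserves provable validity because extensions, grounds, and the mantle all satisfy $\ZFC$.
\end{proof}

For the other direction we map each $\Wcal_i$ onto a prescribed finite structure. A \emph{frame} is a finite preorder $(F,\le)$ with distinguished elements $\bot$ and $\top$ such that $\bot\le w\le\top$ for all $w\in F$. Antisymmetry is not required. We write $v\approx w$ for $v\le w\le v$, and $v<w$ for $v\le w\not\le v$.

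\begin{definition}
Let $\Wcal$ be a generic multiverse and $F$ a frame. A \emph{labeling} is a function $\ell\colon\Wcal\to F$ with the following properties.
\begin{enumerate}
\item For each $w\in F$ there is a sentence which holds in $W\in\Wcal$ if and only if $\ell(W)=w$.
\item The labels of the set-generic extensions of $W$ are exactly the $w\ge\ell(W)$.
\item The labels of the grounds of $W$ are exactly the $w\le\ell(W)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:label}
For every $i<\omega$, every frame $F$, and every $b\in F$ there is a labeling $\ell\colon\Wcal_i\to F$ with $\ell(N_i)=b$.
\end{theorem}

\begin{proof}
For $w\in F$ define maps from $F$ to $F$ by
\[
\up_w(v)=\begin{cases}w&\text{if }v\le w,\\ \top&\text{otherwise,}\end{cases}
\qquad
\down_w(v)=\begin{cases}w&\text{if }w\le v,\\ \bot&\text{otherwise.}\end{cases}
\]
We have $\down_w(v)\le v\le\up_w(v)$, and both maps preserve $\le$. For instance, let $v\le v'$. If $v'\le w$ then $\up_w$ sends both to $w$, and otherwise $\up_w(v')=\top$.

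Assign to each $\kappa\in R_i^+\cup R_i^-$ a \emph{letter} $w(\kappa)\in F$ according to the residue of its block modulo $|F|$. Every letter occurs unboundedly often in each of the two classes. Given a class $X\subseteq R$, call $\kappa$ a \emph{gain} if $\kappa\in R_i^+\cap X$ and a \emph{loss} if $\kappa\in R_i^-\setminus X$. Define $\ell_\alpha(X)\in F$ by recursion, starting from $\ell_0(X)=b$. At successors put
\[
\ell_{\alpha+1}(X)=\begin{cases}
\up_{w(\alpha)}(\ell_\alpha(X))&\text{if $\alpha$ is a gain,}\\
\down_{w(\alpha)}(\ell_\alpha(X))&\text{if $\alpha$ is a loss,}\\
\ell_\alpha(X)&\text{otherwise.}
\end{cases}
\]
For limit $\lambda$ put $\ell_\lambda(X)=\top$ if the gains are cofinal in $\lambda$, and $\ell_\lambda(X)=\bot$ if the losses are cofinal in $\lambda$ and the gains are not. In the remaining case the sequence is eventually constant below $\lambda$, and $\ell_\lambda(X)$ is its eventual value.

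\begin{claim}
If $X\subseteq X'$ then $\ell_\alpha(X)\le\ell_\alpha(X')$ for all $\alpha$.
\end{claim}

We argue by induction. Every gain of $X$ is a gain of $X'$, and every loss of $X'$ is a loss of $X$. So at a successor step the map applied for $X$ is pointwise below the map applied for $X'$, and both preserve $\le$. Let $\lambda$ be a limit. If $X'$ has cofinally many gains, then $\ell_\lambda(X')=\top$ and we are done. Otherwise neither class does. If now $X$ has cofinally many losses, then $\ell_\lambda(X)=\bot$ and again we are done. Otherwise neither class does, and both values are eventual values, to which the inductive hypothesis applies. This proves the claim.

For $W\in\Wcal_i$, the gains and losses of $X(W)$ are bounded by Lemma~\ref{lem:moves}(1). Let $\ell(W)$ be the eventual value of $\ell_\alpha(X(W))$. The class $X(W)$ and the recursion are definable in $W$ without parameters, so clause (1) holds. The class $X(N_i)$ has no gains or losses, so $\ell(N_i)=b$. By the claim, $\ell(W)\le\ell(W')$ whenever $W$ is a ground of $W'$.

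Suppose $w\ge\ell(W)$. Choose $\kappa\in R_i^+$ with letter $w$, above a bound for the gains and losses of $X(W)$, and large enough for Lemma~\ref{lem:moves}. That lemma gives an extension $W'$ with exactly one new mark, at $\kappa$. Then $\ell(W')=\up_w(\ell(W))=w$. If instead $w\le\ell(W)$, choose such a $\kappa$ in $R_i^-$. We get a ground $W'$ with $\ell(W')=\down_w(\ell(W))=w$.
\end{proof}

Next we extract frames from a formula which is not a theorem. This is the usual filtration of the canonical model; see \cite{BRV01} for the background used in the next paragraph.

Let $\Lambda$ be one of our three logics, and consider the maximal $\Lambda$-consistent sets of formulae. Put $x\le y$ if $\Bu\psi\in x$ implies $\psi\in y$ for all $\psi$. By the tense axioms, this holds just in case $\Bd\psi\in y$ implies $\psi\in x$ for all $\psi$. The relation is a preorder. We have $\Bu\psi\in x$ if and only if $\psi\in y$ for all $y\ge x$, and symmetrically for $\Bd$. By the two axioms $\Diamond\Box p\to\Box\Diamond p$, two points have a common upper bound if and only if they have a common lower bound. Hence each connected component is directed in both directions.

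Let $\Sigma$ be a finite set of formulae closed under subformulae, and let $C$ be a component. Put $F(C)=\{x\cap\Sigma:x\in C\}$. For $s,t\in F(C)$ put $s\le t$ if every formula $\Bu\psi$ in $s$ is in $t$ and every formula $\Bd\psi$ in $t$ is in $s$.

\begin{lemma}\label{lem:filtration}
$F(C)$ is a frame. For $s\in F(C)$ and $\Bu\psi\in\Sigma$, we have $\Bu\psi\in s$ if and only if $\psi\in t$ for all $t\ge s$. For $\Bd\psi\in\Sigma$, we have $\Bd\psi\in s$ if and only if $\psi\in t$ for all $t\le s$.
\end{lemma}

\begin{proof}
The relation is a preorder. By the axioms $\Box p\to\Box\Box p$, the map $x\mapsto x\cap\Sigma$ preserves $\le$. So $F(C)$ is finite and directed in both directions, and thus has a least and a greatest element. If $\Bu\psi\in s\le t$, then $\Bu\psi\in t$ and so $\psi\in t$. If $\Bu\psi\notin s=x\cap\Sigma$, take $y\ge x$ with $\psi\notin y$ and let $t=y\cap\Sigma$. The case of $\Bd$ is symmetric.
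\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:geo}]
Carry out the construction of Section~\ref{sec:forcing} over a countable model of $\ZFC+V=L$. In view of Proposition~\ref{prop:sound}, it suffices to show that a formula $\phi$ which is not a theorem of $\Geo$ is not valid in $N_0$, and likewise for $\SFt$.

Let $\Sigma$ be the set of subformulae of $\phi$ and let $n$ be the depth of nesting of $\Man$ in $\phi$. For a maximal consistent set $x$, the axioms for $\Man$ ensure that $m(x)=\{\psi:\Man\psi\in x\}$ is again maximal consistent. If $x\le y$, then $m(x)\subseteq m(y)$ by the axiom $\Man p\to\Bu\Man p$, and so $m(x)=m(y)$. Thus $m$ is constant on components.

Choose $x_0$ with $\phi\notin x_0$, and let $x_{i+1}=m(x_i)$. For $i\le n$ let $C_i$ be the component of $x_i$, and put $F_i=F(C_i)$ and $b_i=x_i\cap\Sigma$. Then for $i<n$, $s\in F_i$, and $\Man\psi\in\Sigma$ we have
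\begin{equation}\label{eq:next}
\Man\psi\in s\quad\text{if and only if}\quad\psi\in b_{i+1}.
\end{equation}
By Theorem~\ref{thm:label} there are labelings $\ell^i\colon\Wcal_i\to F_i$ with $\ell^i(N_i)=b_i$.

Let $\theta_i$ be the sentence asserting that $i$ is the least $j$ for which unboundedly many members of $R_j^-$ are marked. By Lemma~\ref{lem:moves}(1), $\theta_i$ is true throughout $\Wcal_i$ and false throughout $\Wcal_j$ for $j\ne i$. So for each variable $p$ we can form a sentence $p^*$ such that, for all $i\le n$ and $W\in\Wcal_i$, we have $W\models p^*$ if and only if $p\in\ell^i(W)$. Let $\psi^*$ be the result of substituting these sentences into $\psi$.

\begin{claim}
If $i\le n$, $W\in\Wcal_i$, and $\psi\in\Sigma$ has $\Man$-depth at most $n-i$, then $W\models\psi^*$ if and only if $\psi\in\ell^i(W)$.
\end{claim}

We use induction on $\psi$. Variables and Boolean connectives are immediate. The cases of $\Bu$ and $\Bd$ follow from Lemma~\ref{lem:filtration} and the definition of a labeling. For the last case, Theorem~\ref{thm:layers} shows that $W\models\Man\psi^*$ if and only if $N_{i+1}\models\psi^*$. By induction this is equivalent to $\psi\in b_{i+1}$, and by \eqref{eq:next} to $\Man\psi\in\ell^i(W)$. This proves the claim.

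Since $\phi\notin b_0=\ell^0(N_0)$, the sentence $\phi^*$ fails in $N_0$. If $\phi$ is a $\Man$-free formula which is not a theorem of $\SFt$, the same argument applies with $\Lambda=\SFt$ and $n=0$.
\end{proof}

Observe that a single formula involves only finitely many layers. The infinite reverse iteration is what allows one model to refute all the non-theorems at once.

\section{Multiverses with a bedrock}\label{sec:bedrock}

The labelings above depend on having a proper class of Cohen sets available for removal. Over a bedrock each model has only a set of them, and possibly none. To prove Main Theorem~\ref{main:bed} we instead place an infinite supply of removable sets inside a single block, and merge the patterns of all blocks that carry such a supply. A fresh block is then always available for moving up, while the blocks already present suffice for moving down.

Fix a generic multiverse $\Wcal$ with a bedrock, and let $K$ be the common mantle of its members. By Fact~\ref{fact:geology}, $\Wcal$ consists of the set-generic extensions of $K$, and $K$ has no proper ground. As $K$ is definable without parameters throughout $\Wcal$, so are $R$, the forcings $\Cbb(A)$, and the class of marked cardinals, all now taken relative to this $K$.

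We discard the division into layers, and write $\kappa_{\beta,n}=\kappa_{\omega\cdot\beta+n}$ for \emph{position $n$ of block $\beta$}. For $a\subseteq\omega$ in $K$ let $\Cbb_\beta(a)=\Cbb(\{\kappa_{\beta,n}:n\in a\})$. Let $E$ be the set of positive even numbers. Call $a\subseteq\omega\setminus\{0\}$ \emph{admissible} if it differs from $E$ by a finite set. Fix $K^*=K[c]$, where $c$ is $K$-generic for $\Cbb_0(E)$.

\begin{theorem}\label{thm:label-bed}
Let $F$ be a frame in which $w\le\bot$ only for $w=\bot$, and let $b\in F$. There is a labeling $\ell\colon\Wcal\to F$ with $\ell(K^*)=b$.
\end{theorem}

\begin{proof}
Say that block $\beta$ is \emph{alive} in $W$ if $W$ contains a $K$-generic for $\Cbb_\beta(a)$ for some admissible $a$. Put
\[
Y(W)=\{n>0:\kappa_{\beta,n}\in X(W)\text{ for some block $\beta$ alive in }W\}.
\]
If some block is alive, then $Y(W)$ contains all but finitely many elements of $E$. Blocks stay alive in larger models, so $Y(W)$ can only grow under forcing.

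Assign a letter $w(n)\in F$ to each $n>0$, so that each letter occurs at infinitely many odd and infinitely many even positions. Also assign a letter to each block, by its residue modulo $|F|$. We keep the maps $\down_w$, but replace $\up_w$ by
\[
\up'_w(v)=\begin{cases}w&\text{if }v<w,\\ \top&\text{otherwise.}\end{cases}
\]
This map also preserves $\le$ and satisfies $v\le\up'_w(v)$.

Let $Y\subseteq\omega\setminus\{0\}$ contain all but finitely many elements of $E$. The \emph{run} on $Y$ starts in state $b$ and reads the positions $n=1,2,\dots$ in order. It applies $\up'_{w(n)}$ if $n\in Y$ is odd, applies $\down_{w(n)}$ if $n\notin Y$ is even, and otherwise does nothing. If $Y$ is admissible, the run is eventually constant. If not, then $Y$ has infinitely many odd elements. After the last missing even position, each of these either strictly raises the state or sends it to $\top$, where it stays. So in this case the run is eventually $\top$. Let $v(Y)$ be the eventual state. As in the proof of Theorem~\ref{thm:label}, $Y\subseteq Y'$ implies $v(Y)\le v(Y')$.

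Put $v(W)=v(Y(W))$ if some block is alive in $W$, and $v(W)=\bot$ otherwise. Position $0$ is used to adjust this value. If there is a largest $\beta$ with $\kappa_{\beta,0}\in X(W)$, and the letter $w$ of that block satisfies $w\approx v(W)$, then let $\ell(W)=w$. Otherwise let $\ell(W)=v(W)$.

This definition is first-order in $W$. Since $\ell(W)\approx v(W)$, we have $\ell(W)\le\ell(W')$ whenever $W$ is a ground of $W'$. Lemma~\ref{lem:marks}(2) gives $\ell(K)=\bot$ and $\ell(K^*)=v(E)=b$. It remains to find the required extensions and grounds.

\begin{claim}
If $w\ge\ell(W)$, then some set-generic extension of $W$ has label $w$.
\end{claim}

Write $W=K[h]$, and choose a block $\beta$ with letter $w$ such that $\kappa_{\beta,0}$ exceeds the size of the forcing adding $h$. Nothing is marked in $W$ from block $\beta$ on. Let $a$ be either empty or admissible, let $d$ be $W$-generic for $\Cbb_\beta(a\cup\{0\})$, and put $W'=W[d]=K[d][h]$.

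By Fact~\ref{fact:easton}, $d$ adds to $W$ no subsets of $\Cbb(R\cap\kappa_{\beta,0})$. So in the earlier blocks it changes neither the marks nor which blocks are alive. By Lemma~\ref{lem:marks}, the marks of $W'$ from block $\beta$ on are exactly the positions $a\cup\{0\}$ of block $\beta$. Thus $Y(W')=Y(W)\cup a$, and block $\beta$ is alive just in case $a$ is admissible. Moreover $\beta$ is the last block marked at position $0$. So it suffices to choose $a$ with $v(W')\approx w$. There are three cases.
\begin{itemize}
\item If $v(W)\approx w$, take $a=\emptyset$.
\item Suppose $v(W)<w$ and some block is alive in $W$. Then $v(W)\ne\top$, so $Y(W)$ is admissible. Take $a=Y(W)\cup\{n\}$, where $n$ is odd, has letter $w$, and lies above all differences between $Y(W)$ and $E$. Then $v(W')=\up'_w(v(W))=w$.
\item If $v(W)<w$ and no block is alive in $W$, take $a=(E\cup\{n\})\setminus\{m\}$, where $n$ is odd with letter $\top$ and $m>n$ is even with letter $w$. Then $v(W')=\down_w(\top)=w$.
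\end{itemize}

\begin{claim}
If $w\le\ell(W)$, then some ground of $W$ has label $w$.
\end{claim}

If $w=\bot$, take $K$. Otherwise $v(W)\ne\bot$, by the hypothesis on $F$, and so some block $\beta_0$ is alive in $W$. Choose $n_0$ so large that $W$ contains a $K$-generic for $\Cbb_{\beta_0}(E\setminus n_0)$ and the run on $Y(W)$ is in state $v(W)$ after reading the positions below $n_0$. Choose further alive blocks $\beta_1,\dots,\beta_k$ so that every position in $Y(W)\cap n_0$ is marked in one of the distinct blocks $\beta_0,\dots,\beta_k$. For $1\le j\le k$ choose $n_j\ge n_0$ such that $W$ contains a $K$-generic for $\Cbb_{\beta_j}(E\setminus n_j)$. Let $m$ be an even position with letter $w$ above all the $n_j$, and put
\[
a_j=\{n:0<n<n_0\text{ and }\kappa_{\beta_j,n}\in X(W)\}\cup\bigl(E\setminus(n_j\cup\{m\})\bigr)\qquad(j\le k).
\]

The set $A=\{\kappa_{\beta_j,n}:j\le k\text{ and }n\in a_j\}$ splits into finitely many consecutive pieces, each either a single marked cardinal or the tail of some $a_j$. For each piece $A'$ the model $W$ contains a $K$-generic for $\Cbb(A')$. Applying Fact~\ref{fact:easton} to the pieces in increasing order, we see that these generics combine into a $K$-generic $d\in W$ for $\Cbb(A)$. By the intermediate model theorem $K[d]$ is a ground of $W$.

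By Lemma~\ref{lem:marks}(2), no position $0$ is marked in $K[d]$, its alive blocks are exactly $\beta_0,\dots,\beta_k$, and
\[
Y(K[d])=\bigcup_{j\le k}a_j=(Y(W)\cap n_0)\cup\bigl(E\setminus(n_0\cup\{m\})\bigr).
\]
The run on this set reaches state $v(W)$ after the positions below $n_0$, and afterward acts only at $m$. Hence $\ell(K[d])=\down_w(v(W))=w$. This proves the claim, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:bed}]
The axioms of $\SFt$ are valid throughout $\Wcal$ by Proposition~\ref{prop:sound}. So is McKinsey's axiom. Indeed, if $W\models\Bd\Dd\sigma$ then $K\models\Dd\sigma$. As $K$ is its own only ground, $K\models\Bd\sigma$, and so $W\models\Dd\Bd\sigma$. Validity throughout $\Wcal$ is preserved by the rules, so it holds for all theorems of $\Bed$.

Now suppose $\phi$ is not a theorem of $\Bed$. Let $\Sigma_0$ be the set of its subformulae, and let $\Sigma$ consist of the formulae $\psi$, $\neg\psi$, $\Bd\psi$, and $\Bd\neg\psi$ for $\psi\in\Sigma_0$. Take a maximal $\Bed$-consistent set $x_0$ with $\phi\notin x_0$, let $C$ be its component, and let $F=F(C)$. We check that $F$ satisfies the hypothesis of Theorem~\ref{thm:label-bed}.

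By directedness there is $z\in C$ lying below some representative of each element of $F$. McKinsey's axiom yields the theorem $\Dd(\Bd\psi\vee\Bd\neg\psi)$, and formulae beginning with $\Bd$ persist downward. So after lowering $z$ finitely many times we may assume that it contains $\Bd\psi$ or $\Bd\neg\psi$ for each $\psi\in\Sigma_0$. Put $\bot=z\cap\Sigma$, a least element of $F$, and suppose $t\le\bot$. Then $t\approx\bot$, so $t$ and $\bot$ contain the same formulae beginning with $\Bd$. By the choice of $z$ they also agree on the members of $\Sigma_0$ and their negations. Hence $t=\bot$.

Let $\ell\colon\Wcal\to F$ be a labeling with $\ell(K^*)=x_0\cap\Sigma$, and substitute for each variable $p$ the sentence expressing $p\in\ell(W)$. By Lemma~\ref{lem:filtration} and induction, the resulting instance of each $\psi\in\Sigma$ holds in $W$ if and only if $\psi\in\ell(W)$. So the instance of $\phi$ fails in $K^*$.
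\end{proof}

We have determined the logic of every multiverse with a bedrock, and exhibited multiverses without one whose logic is as small as possible. Our methods do not handle an arbitrary multiverse without a bedrock, since there the mantle may already have Cohen sets added to it at every coding point. Piribauer's theorem on the logic of grounds suggests what to expect.

\begin{question}
Is the bimodal logic of every generic multiverse contained in $\Bed$? Which logics strictly between $\SFt$ and $\Bed$ occur?
\end{question}

One could also add an operator for truth in $\HOD$. Unlike the mantle, $\HOD$ varies across a multiverse, so its interaction with $\Bu$ and $\Bd$ calls for different axioms.

\begin{question}
What are the provably valid principles of forcing, grounds, and $\HOD$?
\end{question}

\end{document}
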